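\documentclass[a4paper,12pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nm}{\operatorname{Nm}}

\title{Euler's factorial series and divergent hypergeometric series at almost all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $p$-adic values of divergent series such as Euler's factorial series $\sum_{k\geq 0}k!z^k$ and, more generally, the moment generating functions of weights whose moments are ratios of gamma functions. We prove that a polynomial in such values either vanishes because of an algebraic relation between the series, or is non-zero at all primes outside a set whose reciprocals have a finite sum. The proof separates a gamma factor from the Mellin transform of a type~I Hermite-Pad\'e form, in a way that is uniform for products of a growing number of series. We give two applications. First, we settle the non-vanishing problem for Euler's series in every reduced residue class, where earlier results reached half of the classes, and we show that $\gcd(0!+\dots+(N-1)!,\,N!)=N!^{o(1)}$. Secondly, we show that linear forms in values of divergent hypergeometric series at several algebraic points are non-zero at almost all primes.
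\end{abstract}

\section{Introduction}

The moment generating function $\sum_{k\geq 0}\mu_kz^k$ of a weight on the positive real line with unbounded support diverges for every non-zero complex $z$. If the moments $\mu_k$ are highly divisible, it can still be summed in the $p$-adic numbers. The basic example is Euler's factorial series
$$E(z)=\sum_{k\geq 0}k!\,z^k,$$
which belongs to the weight $e^{-x}$. For a non-zero integer $\alpha$, it has a value $E_p(\alpha)\in\Z_p$ at every prime $p$. Very little is known about these numbers. It is an old question whether $E_p(1)$ is irrational (see \cite{Schikhof,MZ}), and Kurepa's conjecture \cite{Kurepa}
\begin{equation}\label{Kur}
\gcd\big(0!+1!+\dots+(N-1)!,\ N!\big)=2,\quad N\geq 2,
\end{equation}
predicts that $E_p(1)$ is a unit for every odd $p$. The problem that has been studied most is the following. Given a non-zero polynomial $P$ with integer coefficients, for which sets of primes can one exclude that $P(E_p(\alpha))=0$ for all $p$ in the set? In particular, can one do so for the primes in a given arithmetic progression?
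\medbreak

For the set of all primes, this is the problem of global relations. It was solved for a large class of series by Chirskii \cite{Chirskii} and by Bertrand, Chirskii and Yebbou \cite{BCY}, who adapted Siegel's method for $E$-functions; see Andr\'e \cite{AndreGevrey} for another approach. Matala-aho and Zudilin \cite{MZ} treated linear $P$ and sets that contain more than half of the primes, counted with the weight $\log p/p$. Ernvall-Hyt\"onen, Matala-aho and Sepp\"al\"a \cite{EMS} then showed that half of the reduced residue classes to a given modulus contain infinitely many primes with $P(E_p(\alpha))\neq 0$. Linear forms in $r$ values of $E$ were considered in \cite{Seppala,Palojarvi}, where the proportion of the classes that is needed grows to $r/(r+1)$. Recently, David, Hirata-Kohno and Kawashima \cite[Theorem 2.5]{DHK} proved that a linear form in values of a divergent hypergeometric series at several points is non-zero at some prime in each interval of an explicit family. To our knowledge, the problem for one prescribed residue class has remained open, even for $P(X)=X$ and $\alpha=1$.
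\medbreak

We will show that, for every non-zero polynomial $P$,
\begin{equation}\label{Intro_rec}
\sum_{p\,:\,P(E_p(\alpha))=0}\frac1p<\infty .
\end{equation}
Hence $P(E_p(\alpha))\neq0$ for infinitely many $p$ in every reduced residue class, and in fact in every set of primes whose reciprocals have a divergent sum. This will follow from an estimate for the valuations of these numbers, which in the setting of \eqref{Kur} reads
\begin{equation}\label{Intro_gcd}
\log\gcd\big(0!+1!+\dots+(N-1)!,\ N!\big)=O\big(N\sqrt{\log N\log\log N}\big).
\end{equation}
The trivial bound here is $N\log N$. Both statements are special cases of Theorem~\ref{MAIN} and Corollary~\ref{ALMOST}, which apply to systems of factorially divergent series that satisfy linear differential equations, at algebraic points. They say that a polynomial relation between the values either comes from a relation between the series, in which case it holds at all but finitely many primes, or holds only on a set of primes as thin as in \eqref{Intro_rec}. We do not prove \eqref{Kur}, nor the irrationality of $E_p(1)$ for an individual prime.
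\medbreak

Our construction has a parallel in the work of Wolfs \cite{Wolfs} on multiple orthogonal polynomials. Let $f_j$ be the moment generating function of a weight $w_j$ and let $A_j$ be polynomials of degree less than $n$. For $k\geq n-1$, the coefficient of $z^k$ in $\sum_jA_j(z)f_j(z)$ is the value at $s=k-n+2$ of the Mellin transform
$$\int_0^\infty x^{s-1}\sum_jx^{n-1}A_j(1/x)w_j(x)\,dx.$$
For weights with hypergeometric moments, Wolfs shows that this transform is a fixed ratio of gamma functions times a polynomial in $s$, so that the type~I orthogonality conditions only concern the second factor \cite[Lemma 3.2 and Theorem 3.6]{Wolfs}. The $p$-adic size of the error, on the other hand, profits from the first factor. For the weight $e^{-x}$ one obtains $\Gamma(s)(1-s)_{n-1}$, whose values at the positive integers are divisible by $(n-1)!^2$, while the approximants have size about $n!$. This ratio explains the proportion $1/2$ in the earlier results.

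We will apply a similar factorization to all products of $m$ series. The second factor is then no longer a polynomial, but its value at $k$ has height only $m^{O(k+m)}$. We can therefore prescribe its zeros with Siegel's lemma, at an acceptable cost even if $m$ grows like a power of $\log n$. The resulting forms are used as in Siegel's method (see \cite{Shidlovskii,BCY}). Since $m$ is not fixed, we need a version of Shidlovskii's lemma that is uniform in $m$, and we will prove one along the lines of Bertrand and Beukers \cite{BB}. The approximants are constructed in Section~2, the main theorem is proven in Section~3, and the applications are given in Section~4.

\section{Euler-like setting}
\subsection{System of moment generating functions}\label{SYS}

Let $K\subset\C$ be a number field with ring of integers $\OK$. For a polynomial $H$ over $K$, and in particular for a number, we write $\|H\|$ for the maximum, over all embeddings of $K$ in $\C$, of the sum of the absolute values of the coefficients. We put $L_k=\operatorname{lcm}(1,\dots,k)$ and $L_0=1$, and we recall that $L_k\leq4^k$. The following class is a variant of the $F$-series in \cite{Chirskii,BCY}.

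\begin{defi}\label{ET}
Let $d\geq1$ be an integer. A series $\sum_{k\geq0}\mu_kz^k\in K[[z]]$ is said to be of Euler type of order $d$ if there is an integer $B\geq2$ such that
$$\|\mu_k/k!^d\|\leq B^{k+1},\qquad B^{k+1}L_{Bk}^B\,\mu_k/k!^d\in\OK,\qquad k\geq0.$$
\end{defi}

In Sections 2 and 3, we fix a vector $\vec f=(f_0,f_1,\dots,f_r)^T$ of series of Euler type of order $d$, with $f_0=1$, that satisfies a system
\begin{equation}\label{ODE}
\tau(z)\vec f\,'(z)=G(z)\vec f(z).
\end{equation}
Here $\tau$ and the entries of the matrix $G$ are polynomials over $\OK$ of degree at most $q$. We assume that the transcendence degree $t$ of $K(z)(f_1,\dots,f_r)$ over $K(z)$ is at least $1$, and we fix $\xi\in K$ with $\xi\tau(\xi)\neq0$.

The integer $B$ can be replaced by any multiple. We may thus assume that it is the same for all $f_i$, that $B\xi\in\OK$ and that the discriminant of $K$ divides $B$. A non-zero prime ideal $\pp$ of $\OK$ is called admissible if the prime number $p$ below it does not divide $B$. Its valuation then satisfies $v_\pp(p)=1$ and $v_\pp(\xi)\geq0$. The letter $C$ and the symbols $\ll$ and $O$ refer to positive constants that depend only on these fixed data, unless stated otherwise.
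\medbreak

For $\vec\beta\in\Z_{\geq0}^{r+1}$ of size $|\vec\beta|=\beta_0+\dots+\beta_r$, we write
$$f^{\vec\beta}=f_0^{\beta_0}\cdots f_r^{\beta_r}=\sum_{k\geq0}\mu_{\vec\beta,k}z^k,$$
and we denote the coefficients of $f_i$ by $\mu_{i,k}$. We will only need Mellin transforms at the integers, so we work with these moments directly and do not require that they come from a weight. First, we separate the gamma factor.

\begin{lem}\label{GAMMA}
Let $|\vec\beta|=m\geq2$ and $k,l\geq0$. The coefficient of $z^k$ in $l!^dz^lf^{\vec\beta}$ is of the form $\Gamma(k+1)^d\,\sigma$, where
$$\|\sigma\|\leq(2B)^{k+m},\qquad d_{m,k}\,\sigma\in\OK,\qquad d_{m,k}=B^{k+m}\prod_{j=1}^mL_{\lfloor Bk/j\rfloor}^{B+d}.$$
Moreover, $\log d_{m,k}\ll(k+m)\log m$.
\end{lem}
\begin{proof}
Write $f^{\vec\beta}=f_{i_1}\cdots f_{i_m}$. Then
$$\sigma=\sum_{k_1+\dots+k_m=k-l}\left(\frac{l!\,k_1!\cdots k_m!}{k!}\right)^d\prod_{j=1}^m\frac{\mu_{i_j,k_j}}{k_j!^d}.$$
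There are at most $2^{k+m}$ terms and each has size at most $B^{k+m}$, which gives the first bound.

For the denominators, we use a device that is familiar from the theory of $G$-functions. The $j$-th largest of $k_1,\dots,k_m$ is at most $k/j$, so $\prod_jL_{Bk_j}$ divides $\prod_jL_{\lfloor Bk/j\rfloor}$. The multinomial coefficient $k!/(l!k_1!\cdots k_m!)$ divides the same product, because its $p$-adic valuation is
$$\sum_{h\geq1}\Big(\Big\lfloor\frac k{p^h}\Big\rfloor-\Big\lfloor\frac l{p^h}\Big\rfloor-\sum_{j=1}^m\Big\lfloor\frac{k_j}{p^h}\Big\rfloor\Big)\leq\sum_{h\geq1}\min\Big\{m,\Big\lfloor\frac k{p^h}\Big\rfloor\Big\}=v_p\Big(\prod_{j=1}^mL_{\lfloor k/j\rfloor}\Big).$$
Hence $d_{m,k}\sigma\in\OK$. The last claim follows from $L_k\leq4^k$ and $\sum_{j\leq m}1/j\leq1+\log m$.
\end{proof}

The gamma factor makes the moments $\pp$-adically small.

\begin{lem}\label{VAL}
Let $\pp$ be admissible. Each $f_i$ converges $\pp$-adically on the disc $|z|_p<p^{1/p}$, where $|p|_p=1/p$. For every $N\geq p$, we have
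$$v_\pp(\mu_{\vec\beta,k})\geq\frac{\min\{k,N\}}p-C|\vec\beta|\,\frac{\log N}{\log p},\qquad k\geq0.$$
\end{lem}
\begin{proof}
Legendre's formula gives $v_p(k!)\geq k/(p-1)-1-\log(k+1)/\log p$. Together with Definition~\ref{ET}, this yields
$$v_\pp(\mu_{i,k})\geq\frac kp-C\Big(1+\frac{\log(k+1)}{\log p}\Big),$$
and the convergence follows. If $k\leq N^3$, the expression in parentheses is at most $5\log N/\log p$. If $k>N^3$, then $(k-N)/p\geq k^{2/3}/2$, and $k^{2/3}/2-C(1+\log(k+1)/\log2)$ is bounded from below. This proves the estimate for $|\vec\beta|=1$. It extends to products because $\sum_j\min\{k_j,N\}\geq\min\{\sum_jk_j,N\}$.
\end{proof}

In particular, at every admissible $\pp$, there is a vector of values $\vec f_\pp(\xi)\in K_\pp^{r+1}$, and evaluation at $\xi$ is a ring homomorphism from $K[z,f_1,\dots,f_r]$ to the completion $K_\pp$.
\medbreak

Next, we describe the relations between the values that cannot be avoided. Let $\vec X=(X_0,\dots,X_r)^T$ be variables. A subscript $m$ on a polynomial ring or an ideal will denote the forms of degree $m$ in $\vec X$. Since $f_0=1$, nothing is lost by considering only forms. We put $\ev(H)=H(z,\vec f(z))$ and
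$$D=\tau(z)\frac{\partial}{\partial z}+\sum_{i,j=0}^rG_{i,j}(z)X_j\frac{\partial}{\partial X_i},$$
so that $\ev(DH)=\tau\cdot\ev(H)'$ by \eqref{ODE}.

Let $I\subset K(z)[\vec X]$ be the ideal generated by the forms $H$ with $\ev(H)=0$. It is stable under $D$. It is also the kernel of the substitution $X_i\mapsto yf_i$, where $y$ is a new variable. Hence $K(z)[\vec X]/I$ is a domain of dimension $t+1$, with field of fractions $K(z)(f_1,\dots,f_r)(y)$. We define
$$U(m)=\binom{m+r}{r},\qquad M(m)=U(m)-\dim_{K(z)}I_m.$$
By Hilbert's theorem, $M(m)$ is a polynomial in $m$ of degree $t$ for large $m$. As $t\geq1$, we have $m+1\leq M(m)\leq U(m)$ for all $m$. The unavoidable relations form the homogeneous ideal
$$J=\{H(\xi,\vec X)\mid H\in I\cap K[z][\vec X]\}\subset K[\vec X].$$
Every element of $J$ vanishes at $\vec f_\pp(\xi)$ for every admissible $\pp$.
\medbreak

To compare $I$ and $J$, we use the invertible matrix $Y(z)$ over $K[[z-\xi]]$ with $\tau Y'=GY$ for which $Y(\xi)$ is the identity. For $H\in K[z][\vec X]_m$, the chain rule gives
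\begin{equation}\label{FLOW}
\Big(\tau(z)\frac d{dz}\Big)^j\big[H(z,Y(z)\vec X)\big]=(D^jH)(z,Y(z)\vec X),\qquad j\geq0.
\end{equation}
Since $\tau(\xi)\neq0$, the $j$-th Taylor coefficient of $H(z,Y(z)\vec X)$ at $z=\xi$ is therefore a $K$-linear combination of the forms $(D^iH)(\xi,\vec X)$ with $i\leq j$. In particular, all Taylor coefficients lie in $J_m$ if $H\in I_m$. The next result is the counterpart of a specialization argument for $E$-functions, see \cite{NS,Beukers,AndreSol}.

\begin{prop}\label{PRIME}
The ideal $J$ is prime, and $J_m$ has codimension $M(m)$ in $K[\vec X]_m$.
\end{prop}
\begin{proof}
The quotient of $K[z][\vec X]_m$ by $I_m\cap K[z][\vec X]$ is a torsion-free $K[z]$-module, so this submodule is a direct summand. A basis of it thus remains linearly independent at $z=\xi$, which gives the codimension.

Put $\mathcal K=K((z-\xi))$. We saw that the automorphism $\vec X\mapsto Y(z)\vec X$ of $\mathcal K[\vec X]$ maps $I\cdot\mathcal K[\vec X]$ into $J\cdot\mathcal K[\vec X]$. It maps the first ideal onto the second, because their dimensions agree in every degree. It is therefore enough to show that $I\cdot\mathcal K[\vec X]$ is prime. This holds if $K(z)$ is algebraically closed in $K(z)(f_1,\dots,f_r)$. Indeed, $K(z)(f_1,\dots,f_r)(y)$ is then a regular extension of $K(z)$, and so its tensor product with $\mathcal K$ is a domain.

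Suppose that $g\in K(z)(f_1,\dots,f_r)$ is algebraic over $K(z)$. After multiplication by a power of $z$, we have $g\in K[[z]]$. We will use the Borel-Dwork criterion \cite{Dwork}. It states that $g$ is rational if there is a finite set $S$ of places, containing the archimedean ones, such that the coefficients of $g$ are integral outside $S$ and $g$ is $v$-adically meromorphic on a disc $|z|_v<R_v$ for each $v\in S$, with $\prod_{v\in S}R_v^{[K_v:\Q_v]}>1$. By Eisenstein's theorem, there is a finite set $S_0$ with the integrality property, and $g$ has a positive radius of convergence at each place of $S_0$. By Lemma~\ref{VAL}, $g$ is meromorphic on a disc of radius $p^{1/p}$ at every admissible $\pp$. Since $\sum_p\log p/p$ diverges, we can meet the criterion by adding finitely many admissible primes to $S_0$. Hence $g\in K(z)$.
\end{proof}

\subsection{Type I polynomials}

We will now construct type~I polynomials for the products $f^{\vec\beta}$ with $|\vec\beta|=m$. We impose slightly fewer conditions than there are unknowns. Throughout this subsection, $m\geq2$, $n\geq2$ is even, and
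$$M=M(m),\qquad U=U(m),\qquad T=Mn-n/2.$$

\begin{prop}\label{TYPEI}
There exists $Q\in\OK[z][\vec X]_m$ with $\deg_zQ<n$ such that
$$\ev(Q)\neq0,\qquad\ord_{z=0}\ev(Q)\geq T,\qquad\log\|Q\|\ll n\log n+M^2n\log m.$$
\end{prop}
\begin{proof}
Choose $M$ monomials $X^{\vec\beta}$ of degree $m$ that are linearly independent modulo $I_m$, and put
$$Q=\sum_{\vec\beta}\sum_{l=0}^{n-1}x_{\vec\beta,l}\,l!^dz^lX^{\vec\beta},\qquad x_{\vec\beta,l}\in\OK.$$
Then $\ev(Q)\neq0$ unless all $x_{\vec\beta,l}$ vanish. By Lemma~\ref{GAMMA}, the coefficient of $z^k$ in $\ev(Q)$ is $\Gamma(k+1)^d/d_{m,k}$ times a linear form in the $x_{\vec\beta,l}$ with coefficients in $\OK$. For $k<T$, the size of these coefficients is at most $A=\exp(CMn\log m)$. We have to solve $T$ such equations in $Mn$ unknowns. Siegel's lemma over $\OK$ (see \cite[Chapter 3]{Shidlovskii}) gives a non-zero solution with
$$\|x_{\vec\beta,l}\|\leq C(CMnA)^{T/(Mn-T)}.$$
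The exponent is less than $2M$, and the bound for $\|Q\|$ follows.
\end{proof}

It remains to show that the derivatives of $Q$ give enough independent forms at $z=\xi$. For this we need information at the irregular singular point $z=0$, with a known dependence on $m$. Let $\Omega=\bigcup_{h\geq1}\C((z^{1/h}))$ be the field of Puiseux series. The order of a vector or a polynomial over $\Omega$ is the least order at $z=0$ of its coefficients. The maps $\ev$ and $D$ extend to $\Omega[\vec X]$.

\begin{lem}\label{LOCAL}
Let $W$ be a $D$-stable $\Omega$-subspace of $\Omega[\vec X]_m$ on which $\ev$ is not identically zero. Then there exists $w\in W$ with $\ev(w)=1$ and $\ord w\geq-Cm$.
\end{lem}
\begin{proof}
The derivation $\theta=(z/\tau)D$ extends $z\,d/dz$, and $\ev(\theta H)=z\ev(H)'$. We use the Hukuhara-Turrittin-Levelt theorem \cite[Chapter 3]{PS}: every finite-dimensional differential module $(V,\theta)$ over $\Omega$ has a basis in which
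\begin{equation}\label{HTL}
\theta=z\frac d{dz}+\Lambda+\mathcal N,
\end{equation}
where $\Lambda$ is diagonal with entries in $\bigcup_h\C[z^{-1/h}]$ and $\mathcal N$ is a constant nilpotent matrix that commutes with $\Lambda$.

Consider the block that belongs to a diagonal entry $\lambda$. If $\lambda\notin\Q$, then $z\,d/dz+\lambda$ is bijective on $\Omega$. For constant $\lambda$ this is clear term by term, and otherwise it follows from a geometric series, since $1/\lambda$ has positive order. Thus $\theta$ is bijective on this block. If $\lambda\in\Q$, then $\theta$ is nilpotent on the constant vectors multiplied by $z^{-\lambda}$, and bijective on the series without a term in $z^{-\lambda}$. Consequently $V=V^0\oplus V^1$ as a complex vector space, where $\theta$ is nilpotent on $V^0$ and bijective on $V^1$. The space $V^0$ consists of all elements that are killed by a power of $\theta$. It is spanned over $\C$ by the basis vectors with $\lambda\in\Q$, each multiplied by $z^{-\lambda}$.

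We first apply this to $W$. Take $w_0\in W$ with $\ev(w_0)=1$ and write $w_0=w+\theta w_1$ with $w\in W^0$ and $w_1\in W^1$. Then $\ev(w)=1-z\ev(w_1)'$ has constant term $1$. It is also killed by a power of $z\,d/dz$, so $\ev(w)=1$.

Next, fix a basis $Z_0,\dots,Z_r$ of $\Omega[\vec X]_1$ as in \eqref{HTL}, with diagonal entries $\lambda_0,\dots,\lambda_r$. It does not depend on $m$. Since $\theta$ is a derivation, the monomials $Z^{\vec\beta}$ with $|\vec\beta|=m$ form a basis of $\Omega[\vec X]_m$ of the same kind, with diagonal entries $\lambda_{\vec\beta}=\sum_i\beta_i\lambda_i$. The element $w$ is killed by a power of $\theta$, so it is a complex linear combination of the $z^{-\lambda_{\vec\beta}}Z^{\vec\beta}$ with $\lambda_{\vec\beta}\in\Q$. For those, we have $|\lambda_{\vec\beta}|\leq Cm$ and $\ord Z^{\vec\beta}\geq-Cm$.
\end{proof}

This leads to the uniform version of Shidlovskii's lemma.

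\begin{prop}\label{RANK}
There is a constant $C_0$, independent of $m$ and $n$, with the following property. If $n\geq C_0U^2$ and $Q$ is as in Proposition~\ref{TYPEI}, then $J_m$ and the forms $(D^jQ)(\xi,\vec X)$, $0\leq j\leq n$, together span $K[\vec X]_m$.
\end{prop}
\begin{proof}
Let $R_1,\dots,R_{U-M}$ be a $K[z]$-basis of $I_m\cap K[z][\vec X]$. We regard forms as vectors of their $U$ coefficients. The exterior product $R_1\wedge\dots\wedge R_{U-M}$ has degree at most $CU$ in $z$. To see this, fix finitely many forms in $K[z][\vec X]$ that generate $I$. Among their multiples by monomials in $\vec X$, there is a $K(z)$-basis of $I_m$. The exterior product of this basis has degree at most $CU$ and is a non-zero polynomial multiple of $R_1\wedge\dots\wedge R_{U-M}$.

Let $\rho$ be maximal such that $Q,DQ,\dots,D^{\rho-1}Q$ are linearly independent modulo $I_m$. Then $1\leq\rho\leq M$, and
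$$\omega=R_1\wedge\dots\wedge R_{U-M}\wedge Q\wedge DQ\wedge\dots\wedge D^{\rho-1}Q$$
is a non-zero vector of polynomials in $z$. Since $\deg_zD^jQ\leq n+qj$, we have
\begin{equation}\label{DEG}
\deg\omega\leq\rho n+CU^2.
\end{equation}

The $\Omega$-span $W$ of the factors of $\omega$ is $D$-stable and $\ev(Q)\neq0$, so we can take $w\in W$ as in Lemma~\ref{LOCAL}. Let $\iota$ denote contraction with the linear functional $\ev$. From $w\wedge\omega=0$, we obtain
$$0=\iota(w\wedge\omega)=\omega-w\wedge\iota(\omega).$$
We have $\ev(R_i)=0$ and $\ord\ev(D^jQ)\geq T-j$, so $\ord\iota(\omega)\geq T-\rho$. Therefore
\begin{equation}\label{ORD}
\ord\omega\geq T-\rho-Cm\geq(M-\tfrac12)n-CU.
\end{equation}
As $\ord\omega\leq\deg\omega$, we must have $\rho=M$ if $C_0$ is large enough. Then $\omega$ is given by a single non-zero polynomial $\Delta(z)$, the determinant of the coefficients of its $U$ factors. Since $\xi\neq0$, \eqref{DEG} and \eqref{ORD} imply that
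\begin{equation}\label{XI}
\ord_{z=\xi}\Delta\leq n/2+CU^2.
\end{equation}

Suppose now that a non-zero linear functional $\phi$ on $K[\vec X]_m$ vanishes on $J_m$ and on $(D^jQ)(\xi,\vec X)$ for $0\leq j\leq n$. Define the $K[z]$-linear map
$$\Phi(H)=\phi\big(H(z,Y(z)\vec X)\big)\in K[[z-\xi]].$$
By \eqref{FLOW} and the remark after it, we have $\Phi(R_i)=0$ and $\ord_{z=\xi}\Phi(D^jQ)\geq n+1-j$. Since $\phi\neq0$, there is a monomial for which $\Phi(X^{\vec\beta})$ does not vanish at $\xi$. By Cramer's rule, $\Delta\cdot\Phi(X^{\vec\beta})$ is a combination of the $\Phi(D^jQ)$, $j<M$, with polynomial coefficients. Hence $\ord_{z=\xi}\Delta\geq n-M$. This contradicts \eqref{XI} if $C_0$ is large enough.
\end{proof}

\section{Diophantine approximation}

In this section, we will use the type~I polynomials to bound the valuations of a polynomial in the values $\vec f_\pp(\xi)$, on average over $\pp$. We write $v_\pp^+=\max\{v_\pp,0\}$, with $v_\pp(0)=\infty$, and $\Nm\pp$ for the norm of $\pp$.

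\begin{thm}\label{MAIN}
Let $\vec f$, $\xi$, $t$ and $J$ be as in Section~\ref{SYS} and let $\nu\geq1$. There is a constant $C_\nu$ such that, for every integer $N\geq3$ and every form $P\in\OK[\vec X]_\nu$ with $P\notin J$ and $\|P\|\leq e^N$,
$$\sum_{\substack{\pp\text{ admissible}\\p\leq N}}\min\Big\{v_\pp^+\big(P(\vec f_\pp(\xi))\big),\frac Np\Big\}\log\Nm\pp\leq C_\nu\,N\log N\left(\frac{\log\log N}{\log N}\right)^{\frac1{2t}}.$$
\end{thm}

The condition $P\notin J$ is necessary, because for $P\in J$ the left-hand side is asymptotic to $[K:\Q]N\log N$. It holds for every non-zero $P$ if $f_1,\dots,f_r$ are algebraically independent over $K(z)$, and for every non-zero linear $P$ if $1,f_1,\dots,f_r$ are linearly independent over $K(z)$.
\medbreak

In the proof, constants may also depend on $\nu$, and we may assume that $N$ is large. We take
\begin{equation}\label{PAR}
m=\left\lfloor\left(\frac{\log N}{\log\log N}\right)^{\frac1{2t}}\right\rfloor,\qquad M=M(m),\qquad n=2\lceil N/M\rceil.
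\end{equation}
Then $m^t\ll M\ll m^t$, and $U=U(m)$ is bounded by a power of $\log N$. For large $N$, we therefore have
$$m>\nu,\qquad M\geq2q+5,\qquad C_0U^2\leq n\leq N,\qquad m\leq n,\qquad M^2\log m\ll\log N.$$
Let $Q$ be given by Proposition~\ref{TYPEI} and define
$$Q_j(\vec X)=B^{(q+1)n}(D^jQ)(\xi,\vec X),\qquad0\leq j\leq n.$$
We will estimate the height of these forms and the size of their values, and then combine the two estimates in a determinant.

\begin{lem}\label{DQ}
(Diophantine quality) The forms $Q_j$ have coefficients in $\OK$, and $\log\|Q_j\|\ll m^{-t}N\log N$.
\end{lem}
\begin{proof}
We have $D^jQ\in\OK[z][\vec X]$ and $\deg_zD^jQ\leq(q+1)n$, so integrality follows from $B\xi\in\OK$. For a form $H$ of degree $m$, we have $\|DH\|\leq C(\deg_zH+m)\|H\|$. Hence $\|Q_j\|\leq(Cn)^n\|Q\|$, and Proposition~\ref{TYPEI} gives
$$\log\|Q_j\|\ll n\log n+M^2n\log m\ll n\log N\ll m^{-t}N\log N.$$
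\end{proof}

\begin{lem}\label{AQ}
(Approximation quality) If $\pp$ is admissible and $p\leq N$, then
$$v_\pp\big(Q_j(\vec f_\pp(\xi))\big)\geq\frac Np-Cm\frac{\log N}{\log p},\qquad0\leq j\leq n.$$
\end{lem}
\begin{proof}
Up to a $\pp$-adic unit, $Q_j(\vec f_\pp(\xi))$ is the value at $\xi$ of the series $\ev(D^jQ)$. This series has order at least $T-n$, and $D^jQ$ has integral coefficients and degree at most $(q+1)n$ in $z$. Each non-zero coefficient of the series is thus an $\OK$-linear combination of moments $\mu_{\vec\beta,k}$ with $|\vec\beta|=m$ and
$$k\geq T-(q+2)n=(M-q-\tfrac52)n\geq Mn/2\geq N.$$
The result now follows from Lemma~\ref{VAL} and $v_\pp(\xi)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Fix finitely many forms over $\OK$ that generate $J$. By Proposition~\ref{PRIME}, multiplication by $P$ is injective on $K[\vec X]/J$. The multiples of $P$ therefore span a subspace of dimension $M(m-\nu)$ in $K[\vec X]_m/J_m$. By Proposition~\ref{RANK}, we can choose a basis of $K[\vec X]_m$ that consists of
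\begin{itemize}
\item[i)] $U-M$ multiples of the generators of $J$ by monomials,
\item[ii)] $M(m-\nu)$ multiples of $P$ by monomials,
\item[iii)] $M(m)-M(m-\nu)\ll m^{t-1}$ of the forms $Q_j$.
\end{itemize}
The determinant $\delta$ of the coefficients of this basis is a non-zero element of $\OK$. We bound it by the product of the sizes of its rows. By Lemma~\ref{DQ},
\begin{equation}\label{HEIGHT}
\log\|\delta\|\ll U+m^tN+m^{t-1}\cdot m^{-t}N\log N\ll\frac{N\log N}m,
\end{equation}
where we used that $m^{t+1}\leq m^{2t}\leq\log N$.

Let $\pp$ be admissible with $p\leq N$. By Cramer's rule, $\delta X_0^m$ is an $\OK$-linear combination of the forms in the basis. We evaluate this identity at $\vec f_\pp(\xi)$, where $X_0$ takes the value $1$. The forms in i) vanish. By Lemma~\ref{VAL}, the value of a monomial of degree at most $m$ has valuation at least $-Cm\log N/\log p$, which takes care of the forms in ii). The forms in iii) are covered by Lemma~\ref{AQ}. Since also $v_\pp(\delta)\geq0$, we find
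$$\min\Big\{v_\pp^+\big(P(\vec f_\pp(\xi))\big),\frac Np\Big\}\leq v_\pp(\delta)+Cm\frac{\log N}{\log p}.$$
Multiply by $\log\Nm\pp$ and sum over $\pp$. The first terms on the right contribute at most $\log|\Nm_{K/\Q}\delta|\leq[K:\Q]\log\|\delta\|$. The second terms contribute $O(mN)$, because $\sum_{\pp\mid p}\log\Nm\pp=[K:\Q]\log p$ and there are $O(N/\log N)$ primes up to $N$. As $m^2\leq\log N$, it follows from \eqref{HEIGHT} that the total is $O(N\log N/m)$. By \eqref{PAR}, this is the stated bound.
\end{proof}

The theorem controls not only the primes at which $P(\vec f_\pp(\xi))$ vanishes, but also those at which its valuation is moderately large.

\begin{cor}\label{ALMOST}
Let $P\in K[\vec X]$ be a form of positive degree with $P\notin J$ and let $1-1/(2t)<\gamma<1$. Let $S$ be the set of primes $p\nmid B$ such that
$$v_\pp\big(P(\vec f_\pp(\xi))\big)\geq\exp\big((\log p)^\gamma\big)\quad\text{for some }\pp\mid p.$$
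Then $\sum_{p\in S}1/p<\infty$. In particular, every reduced residue class contains infinitely many primes $p$ such that $P(\vec f_\pp(\xi))\neq0$ for all $\pp\mid p$.
\end{cor}
\begin{proof}
Multiplying $P$ by a non-zero integer affects only finitely many primes, so we may assume that its coefficients lie in $\OK$. Put $\kappa=1-1/(2t)$. For large $y$, let $N=\lfloor e^y\rfloor$ and consider the primes $p\in S$ in the window
$$y-y^\gamma/2<\log p\leq y.$$
They satisfy $\log p\geq y/2$ and thus $N/p\leq\exp(y^\gamma/2)\leq\exp((\log p)^\gamma)$. Each of them therefore contributes at least $N\log p/p$ to the sum in Theorem~\ref{MAIN}. It follows that the sum of their reciprocals is $O(y^{\kappa-1}\log y)$.

The range $Y<\log p\leq2Y$ is covered by $O(Y^{1-\gamma})$ windows with $Y\leq y\leq2Y$. Hence it contributes $O(Y^{\kappa-\gamma}\log Y)$ to $\sum_{p\in S}1/p$. Since $\gamma>\kappa$, these bounds have a finite sum when $Y$ runs through the powers of $2$. The last claim follows from Dirichlet's theorem that the reciprocals of the primes in a reduced residue class have a divergent sum.
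\end{proof}

\section{Applications}
\subsection{Euler's factorial series}

Let $\alpha_1,\dots,\alpha_r$ be distinct non-zero elements of $K$. The series $f_i(z)=E(\alpha_iz)$ are of Euler type of order $1$ and satisfy
\begin{equation}\label{EULER}
f_i'=g_if_i-\frac1{\alpha_iz^2},\qquad g_i=\frac1{\alpha_iz^2}-\frac1z.
\end{equation}
We thus have a system \eqref{ODE} in which $\tau$ is an integer multiple of $z^2$, and we can take $\xi=1$. The following independence property is standard, but we include a proof.

\begin{lem}\label{INDEP}
The series $E(\alpha_1z),\dots,E(\alpha_rz)$ are algebraically independent over $K(z)$.
\end{lem}
\begin{proof}
We will use that an equation $y'=gy$, in which $g$ has a double pole at $0$, has no non-zero solution in $K((z))$. Suppose that $j$ is minimal such that $f_j$ is algebraic over the differential field $\mathcal L=K(z)(f_1,\dots,f_{j-1})$. The normalized trace $h\in\mathcal L$ of $f_j$ satisfies the same equation \eqref{EULER} as $f_j$. Their difference satisfies $y'=g_jy$, so $f_j=h$.

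By minimality, we can regard $h$ as a rational function of the independent variables $z,f_1,\dots,f_{j-1}$. If we take the partial derivative of its differential equation with respect to $f_i$, $i<j$, we find that $\partial h/\partial f_i$ satisfies $y'=(g_j-g_i)y$. Since $\alpha_i\neq\alpha_j$, this partial derivative vanishes. Hence $f_j\in K(z)$, which is impossible for a divergent series.
\end{proof}

So $t=r$ and $J=0$ in this case. After homogenizing, Corollary~\ref{ALMOST} gives the following result, in which $E_\pp(\alpha)$ is the sum of Euler's series in $K_\pp$ and finitely many primes are disregarded. The case $r=1$ and $K=\Q$ contains \eqref{Intro_rec}.

\begin{thm}\label{EUL}
Let $\alpha_1,\dots,\alpha_r\in K$ be distinct and non-zero, let $P\in K[X_1,\dots,X_r]$ be non-zero and let $1-1/(2r)<\gamma<1$. For all primes $p$ outside a set whose reciprocals have a finite sum, and for all $\pp\mid p$, we have
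$$v_\pp\big(P(E_\pp(\alpha_1),\dots,E_\pp(\alpha_r))\big)<\exp\big((\log p)^\gamma\big).$$
In particular, every reduced residue class contains infinitely many primes above which this value is non-zero.
\end{thm}

We can also state the estimate in terms of the partial sums. The case $P(X)=X$ and $\alpha=1$ of the next result is \eqref{Intro_gcd}.

\begin{thm}\label{GCD}
Let $\alpha$ be a non-zero integer and let $\nu\geq1$. There is a constant $c=c(\alpha,\nu)$ such that, for all $N\geq3$ and all non-zero $P\in\Z[X]$ with $\deg P\leq\nu$ and $\|P\|\leq e^N$,
$$\gcd\Big(P\Big(\sum_{k=0}^{N-1}k!\,\alpha^k\Big),\ N!\Big)\leq\exp\Big(c\,N\sqrt{\log N\log\log N}\Big).$$
\end{thm}
\begin{proof}
The partial sum is congruent to $E_p(\alpha)$ modulo $N!\,\Z_p$. Since $v_p(N!)\leq N/(p-1)\leq2N/p$, the $p$-adic valuation of the greatest common divisor is
$$\min\{v_p(P(E_p(\alpha))),v_p(N!)\}\leq2\min\{v_p(P(E_p(\alpha))),N/p\},$$
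and it is zero for $p>N$. The primes dividing $B$ contribute $O(N)$ to its logarithm. For the other primes, we apply Theorem~\ref{MAIN} with $t=1$ to the form $X_0^\nu P(X_1/X_0)$.
\end{proof}

\subsection{Hypergeometric series}

Let $u\geq d\geq1$, and let $\vec a\in\Q^u$ and $\vec b\in\Q^{u-d}$ have no components in $\Z_{\leq0}$. We write $(\vec a)_k$ for the product of the Pochhammer symbols $(a_i)_k$, and we consider
$$F_j(z)=\sum_{k\geq0}k^j\frac{(\vec a)_k}{(\vec b)_k}z^k,\qquad0\leq j\leq u-1.$$
Up to a constant factor and a shift of the parameters, $F_0$ is the moment generating function of the Laguerre-like setting in \cite[Section 3]{Wolfs}. Euler's series corresponds to $u=d=1$ and $a_1=1$. We put $\mathsf a(s)=\prod_i(s+a_i)$ and $\mathsf b(s)=\prod_i(s+b_i)$.

\begin{lem}\label{HYP}
Let $\alpha_1,\dots,\alpha_g\in K$ be distinct and non-zero.
\begin{itemize}
\item[i)] The series $1$ and $F_j(\alpha_iz)$ are of Euler type of order $d$ and satisfy a system \eqref{ODE} in which $\tau$ is an integer multiple of $z^2$.
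\item[ii)] If $a_i-b_j\notin\Z_{\geq0}$ for all $i,j$, then these $gu+1$ series are linearly independent over $K(z)$.
\end{itemize}
\end{lem}
\begin{proof}
The number $(\vec a)_k/((\vec b)_kk!^d)$ is a product of factors $(a)_k/k!$ and $k!/(b)_k$, which grow at most polynomially in $k$. The denominator of $(a)_k/k!$ divides the $2k$-th power of the denominator of $a$. Let $b=x/y$ in lowest terms with $y>0$, and let $k\geq1$. For $p\nmid y$, at most $\lfloor k/p^h\rfloor+1$ of the non-zero integers $x,x+y,\dots,x+(k-1)y$ are divisible by $p^h$, and none is if $p^h>(|x|+y)k$. For $p\mid y$, none of them is divisible by $p$. Hence $L_{(|x|+y)k}\,k!/(b)_k\in\Z$, and the series are of Euler type. With $\vartheta=z\,d/dz$, we have $F_j=\vartheta^jF_0$ and
$$\mathsf b(\vartheta-1)F_0-z\,\mathsf a(\vartheta)F_0=\mathsf b(-1).$$
As $\deg\mathsf b<u$, this expresses $\vartheta F_{u-1}$ in terms of $1,F_0,\dots,F_{u-1}$, with coefficients in $\Q+\Q z^{-1}$. This proves i).

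For ii), we compute the moments of a polynomial combination as in \cite[Lemma 3.2]{Wolfs}. Suppose that $\sum_{i,j}A_{i,j}(z)F_j(\alpha_iz)$ is a polynomial, where $A_{i,j}(z)=\sum_{l=0}^nA_{i,j,l}z^{n-l}$, and put $\pi_{i,l}(s)=\sum_{j<u}A_{i,j,l}s^j$. For $k\geq0$, the coefficient of $z^{k+n}$ in this combination is
$$\frac{(\vec a)_k}{(\vec b)_{k+n}}\sum_{i=1}^g\alpha_i^k\,\Pi_i(k),\qquad\Pi_i(s)=\sum_{l=0}^n\alpha_i^l\,\pi_{i,l}(s+l)\prod_{h=0}^{l-1}\mathsf a(s+h)\prod_{h=l}^{n-1}\mathsf b(s+h).$$
It vanishes for large $k$ and the $\alpha_i$ are distinct, so every polynomial $\Pi_i$ is zero. Suppose that, for some $i$, there is a least $l$ with $\pi_{i,l}\neq0$. After division of $\Pi_i$ by $\prod_{h<l}\mathsf a(s+h)$, all later terms are still divisible by $\mathsf a(s+l)$. Hence $\mathsf a(s+l)$ divides $\pi_{i,l}(s+l)\prod_{h=l}^{n-1}\mathsf b(s+h)$. By the condition on the parameters, it is coprime to the last product, so it divides $\pi_{i,l}(s+l)$. This is impossible because $\deg\pi_{i,l}<u$. Thus all $A_{i,j}$ vanish.
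\end{proof}

The series $F_0$ diverges, so it is transcendental over $K(z)$ and we have $1\leq t\leq gu$. By Lemma~\ref{HYP}, the ideal $J$ for $\xi=1$ contains no non-zero linear form. Corollary~\ref{ALMOST} therefore gives the following result. For the question of which primes give a non-zero value, it replaces the infinitely many primes in \cite[Theorem 2.5]{DHK} by almost all primes.

\begin{thm}
Suppose that $a_i-b_j\notin\Z_{\geq0}$ for all $i,j$, and let $\alpha_1,\dots,\alpha_g\in K$ be distinct and non-zero. Let $\lambda_0$ and $\lambda_{i,j}$ be elements of $K$, not all zero. Then, for all primes $p$ outside a set whose reciprocals have a finite sum, we have
$$\lambda_0+\sum_{i=1}^g\sum_{j=0}^{u-1}\lambda_{i,j}\sum_{k\geq0}k^j\frac{(\vec a)_k}{(\vec b)_k}\alpha_i^k\neq0\quad\text{in }K_\pp\text{ for every }\pp\mid p.$$
\end{thm}

\end{document}
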